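\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\providecommand\llb{\llbracket}
\providecommand\rrb{\rrbracket}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Op}{\mathcal O}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{A problem of Dose on equations in power monoids}
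\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be the monoid of all finite sets of non-negative integers under set addition. We show that, if either union or intersection is allowed as a second operation, then the Diophantine relations on $\F$ are precisely the computably enumerable ones. In particular, Hilbert's tenth problem for systems of equations over the semiring of Boolean polynomials is undecidable. With set addition alone, or set multiplication alone, the solvability of systems is NEXP-complete. This determines the complexity of all the constraint satisfaction problems over $\F$, introduced by Dose, that involve an arithmetic operation.

We also prove that one inequation suffices to make set addition undecidable: No algorithm can tell, given $A,B,C,D \in \F$, whether $X+A=X+B$ implies $X+X+X+C=X+X+X+D$ for all $X \in \F$.
\end{abstract}
\maketitle
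\thispagestyle{empty}

\section{Introduction}
\label{sec:intro}

Let $\F$ be the family of all finite subsets of the set $\N$ of non-negative integers, the empty set included. Besides the \evid{set operations} of union, intersection, and difference, $\F$ carries the two \evid{arithmetic operations}
$$
X+Y := \{x+y \colon x \in X,\ y \in Y\}
\qquad\text{and}\qquad
X \cdot Y := \{xy \colon x \in X,\ y \in Y\}.
$$
Given $\Op \subseteq \{+,\cdot,\cup,\cap,\setminus\}$, an \evid{$\Op$-system} is a finite list of equations whose sides are built from unknowns and constants in $\F$ by the operations in $\Op$. We denote by $\CSP(\Op)$ the problem of deciding whether an $\Op$-system has a solution in $\F$, constants being given as lists of integers in binary. A relation $R \subseteq \F^k$ is \evid{$\Op$-Diophantine} if it is the projection on $k$ coordinates of the solution set of an $\Op$-system.

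The algorithmic study of expressions in sets of integers goes back to Stockmeyer and Meyer \cite{SM}, and was extended to circuits by McKenzie and Wagner \cite{MW}. Gla\ss er, Jonsson, and Martin \cite{GJM} considered constraint satisfaction problems in which the unknowns stand for single integers. When the unknowns range over \emph{arbitrary} subsets of $\N$, Je\.z and Okhotin proved that equations with addition and either union or intersection are computationally universal \cite{JO14}, and that addition alone suffices if ultimately periodic constants are allowed \cite{JO16}. See also Choffrut and Grigorieff \cite{CG} for the first-order theory of the same additive monoid.

The problems $\CSP(\Op)$, where the unknowns are \emph{finite} sets, were introduced by Dose \cite{Do16}. He obtained upper and lower bounds for their complexity, but undecidability only in the presence of both arithmetic operations. In particular, it was left open whether $\CSP(\Op)$ is decidable when $\Op$ consists of one arithmetic operation and some set operations. The closest result we know of is in a later paper of Dose \cite{Do18}, which proves the undecidability of a different problem, asking whether the output of a $\{\setminus,\cdot\}$-circuit can be made to satisfy a certain cardinality condition.

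These questions are also natural from an algebraic point of view. The structure $(\F,\cup,+)$ is the semiring $\mathbb B[x]$ of polynomials over the Boolean semifield, so that $\CSP(\{+,\cup\})$ is Hilbert's tenth problem (for systems) over $\mathbb B[x]$. Moreover, the non-empty members of $\F$ form the \evid{finitary power monoid} $\mathcal P_\fin(\N)$, and those containing $0$ the \evid{reduced finitary power monoid} $\mathcal P_{\fin,0}(\N)$. Factorizations and isomorphisms in these monoids have been much studied in recent years \cite{FT,BG,TY,Tr}, and the basic question of whether a given set is a sumset of a prescribed shape is an instance of $\CSP(\{+\})$. We begin with an easy observation.

\begin{remark}\label{rem:easy}
The family $\F$ can be effectively listed and all five operations are computable. Hence every $\Op$-Diophantine relation is computably enumerable (c.e.), and so is $\CSP(\Op)$. Note also that $X \cap Y = X \setminus (X \setminus Y)$, and that the inclusion $X \subseteq Y$ is expressed by either of the equations $X \cup Y = Y$ and $X \cap Y = X$.
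\end{remark}

It is far less clear what else can be expressed. The following examples illustrate two obstacles.

\begin{examples}\label{exa}
(1) The equation $X = \{0\} \cup (X+\{1\})$ defines $\N$ among all subsets of $\N$, and has no solution in $\F$. Thus constructions with infinite sets have to be truncated. For instance, $X \cup P = \{0\} \cup (X+\{1\})$ defines initial intervals together with their end points, provided that $P$ is a singleton. But being a singleton is itself a condition that needs a definition.

\smallskip
(2) Equations in set addition alone tend to have large solutions that carry almost no information. If $A,B \in \mathcal P_{\fin,0}(\N)$, then $X+A=X+B$ has a non-empty solution if and only if $\max A = \max B$, in which case every sufficiently long interval is a solution.
\end{examples}

Our main result (Theorem \ref{thm:DPRM}) is a converse to Remark \ref{rem:easy}: If $\Op$ contains addition and any one set operation, then every c.e.\ relation on $\F$ is $\Op$-Diophantine. This is an analogue for $\mathbb B[x]$ of the Davis--Putnam--Robinson--Matiyasevich theorem, and of Denef's theorem \cite{De} on $\Z[x]$. Together with Theorem \ref{thm:NEXP}, it answers Dose's problem in the following form (Corollary \ref{cor:dichotomy}): If $\Op$ contains an arithmetic operation, then $\CSP(\Op)$ is complete for non-deterministic exponential time ($\NEXP$) when $|\Op|=1$, and undecidable otherwise. We claim no novelty for the case where both arithmetic operations are present, nor for the upper bound in the case $\Op=\{+\}$ (cf.\ \cite{Do16}), which our proof covers at no extra cost.

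Lastly, we find that the decidability of $\CSP(\{+\})$ is very fragile. By Theorem \ref{thm:inequation}, it is undecidable whether
$$
X+A=X+B \qquad\text{and}\qquad X+X+X+C \ne X+X+X+D
$$
have a common solution, and three summands are the fewest for which this happens. So $\mathcal P_{\fin,0}(\N)$ has a decidable Diophantine problem and an undecidable existential theory (with constants).

\section{The proofs}

We write $\llb a,b \rrb := \{x \in \Z \colon a \le x \le b\}$. For a subset $X$ of an abelian group, $kX$ is the $k$-fold sumset of $X$, and $X+g$ stands for $X+\{g\}$. The convex hull of $X \subseteq \Z^d$ is $\conv X$. Hardness refers to many-one reductions, running in polynomial time in the case of $\NEXP$. Standard facts on rational polyhedra, linear and integer programming, and the Smith normal form can be found in \cite{Sch}.

We rely on two classical results. For the first, see \cite{Da}. The second comes from the usual encoding of computation tables by tiles, see \cite[Ch.~20]{Pa} or \cite[Sect.~6.1]{BGG}.

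\begin{theorem}[Davis, Putnam, Robinson, Matiyasevich]\label{thm:classical}
Every c.e.\ subset of $\N^k$ is a projection of the set of solutions in $\N$ of an equation between two polynomials with coefficients in $\N$.
\end{theorem}

\begin{theorem}\label{thm:tiling}
The following problem is $\NEXP$-complete: Given $n,t \ge 1$ in unary and $H,V \subseteq \llb 1,t \rrb^2$, decide whether there is a map $\theta \colon \llb 0,2^n-1 \rrb^2 \to \llb 1,t \rrb$ with $\theta(0,0)=1$ such that $(\theta(x,y),\theta(x+1,y)) \in H$ and $(\theta(x,y),\theta(x,y+1)) \in V$ whenever these pairs are defined.
\end{theorem}

\subsection{Addition with a set operation}

Until Lemma \ref{lem:code}, ``Diophantine'' means ``$\{+,\cup\}$-Diophantine''. Such relations are closed under conjunction and existential quantification, and we use inclusions freely.

The first step is to define singletons. The inclusions \eqref{eq:jez} below are one half of the system by which Je\.z \cite{Je} showed that the powers of $4$ form a conjunctive language. Unlike the full system, this half survives truncation.

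\begin{lemma}\label{lem:singletons}
The family of all singletons is Diophantine.
\end{lemma}

\begin{proof}
For $a \in \{1,2,3,6\}$, set $E_a := \{4^n a \colon n \in \N\}$. Consider the system requiring that each of $X_1,X_2,X_3,X_6$ be of the form $Y+1$ (that is, omit $0$) and that
\begin{equation}\label{eq:jez}
\begin{aligned}
X_1 &\subseteq \{1\} \cup (X_2+X_2), &\qquad X_1 &\subseteq \{1\} \cup (X_1+X_3),\\
X_2 &\subseteq \{2\} \cup (X_1+X_1), & X_2 &\subseteq \{2\} \cup (X_2+X_6),\\
X_3 &\subseteq \{3\} \cup (X_6+X_6), & X_3 &\subseteq \{3\} \cup (X_1+X_2),\\
X_6 &\subseteq X_3+X_3, & X_6 &\subseteq X_1+X_2.
\end{aligned}
\end{equation}
For every $L$, the sets $X_a = E_a \cap \llb 1,L \rrb$ form a solution. This follows on multiplying by powers of $4$ the identities
$$
4=2+2=1+3, \quad 8=4+4=2+6, \quad 12=6+6=4+8, \quad 6=3+3=4+2.
$$

We claim that $X_a \subseteq E_a$ in every solution. Otherwise, let $x$ be the least integer lying in $X_a \setminus E_a$ for some $a$. Since all summands are positive, $x$ belongs to both sumsets in the row of $X_a$, with each $X_b$ replaced by $E_b$. The first of them yields $x=(4^i+4^j)b$, where $b=2,1,6,3$ for $a=1,2,3,6$, respectively; and $i \ne j$, because $x \notin E_a$. The possible multisets of non-zero digits of $x$ in base $4$ are then as follows:
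$$
\begin{array}{c|l|l}
a & \text{from the first sumset} & \text{from the second sumset}\\ \hline
1 & \{2,2\} & \{1\},\ \{1,3\}\\
2 & \{1,1\} & \{2\},\ \{2,3\},\ \{1,2,2\}\\
3 & \{1,2,3\},\ \{1,1,2,2\} & \{3\},\ \{1,2\}\\
6 & \{3,3\} & \{3\},\ \{1,2\}
\end{array}
$$
In no row do the two lists meet, which proves the claim.

Now add unknowns $P$ and $W$ subject to
$$
P \subseteq X_1, \qquad P+P \subseteq X_2, \qquad \{0\} \cup (W+1) \subseteq W \cup P.
$$
The last condition forces $P \ne \emptyset$, as $W$ is finite; and it holds with $W=\llb 0,\min P-1 \rrb$ if $P \ne \emptyset$. Since $4^i+4^j \in E_2$ only for $i=j$, the possible values of $P$ are exactly the sets $\{4^n\}$. Finally, $X$ is a singleton if and only if $X+Z=P$ for some $Z \in \F$ and some such $P$.
\end{proof}

In view of Lemma \ref{lem:singletons}, we identify $n \in \N$ with $\{n\}$ and let lower-case unknowns range over $\N$. For $q \ge 1$, consider the equation
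\begin{equation}\label{eq:progression}
G \cup \{m\} = \{0\} \cup (G+q).
\end{equation}
It implies that $g-q \in G$ for each non-zero $g \in G$. So it holds if and only if $m=kq$ and $G=\{jq \colon 0 \le j<k\}$ for some $k \in \N$. We denote this set by $G(q,m)$, with the understanding that any condition mentioning $G(q,m)$ includes \eqref{eq:progression}. In particular, $G(1,m)=\llb 0,m-1 \rrb$.

\begin{lemma}\label{lem:boolean}
The graphs of intersection and difference are Diophantine.
\end{lemma}

\begin{proof}
The relation $n \notin X$ is Diophantine, for it says that $X \subseteq G(1,n) \cup (Y+n+1)$ for some $Y$. Next, $U$ and $V$ are disjoint if and only if there exist $n$, $Z$, and $Z'$ such that
$$
U \cup V \subseteq Z \cup Z' = G(1,n+1), \qquad n \notin U+Z, \qquad n \notin V+Z'.
$$
Indeed, if these conditions hold and $x \in U \cap V$, then $n-x$ lies in $Z$ or in $Z'$, and either case is impossible. If $U$ and $V$ are disjoint, take $n$ large, $Z':=n-U$, and $Z:=\llb 0,n \rrb \setminus Z'$.

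To finish, $S=X \cap Y$ and $T=X \setminus Y$ if and only if $X=S \cup T$, $S \subseteq Y$, and $T$ is disjoint from $Y$.
\end{proof}

The next lemma uses J.~Robinson's device \cite{Ro} of recovering multiplication from least common multiples.

\begin{lemma}\label{lem:numbers}
Every c.e.\ relation on $\N$ is Diophantine.
\end{lemma}

\begin{proof}
The condition $G(n+1,m) \cap G(n+2,m)=\{0\}$ says that $m$ is the least positive common multiple of $n+1$ and $n+2$. Thus $s(n):=(n+1)(n+2)$ has a Diophantine graph. So does multiplication, since $c=ab$ is equivalent to $s(a+b)+2=s(a)+s(b)+c+c$. It remains to apply Theorem \ref{thm:classical}.
\end{proof}

\begin{lemma}\label{lem:code}
The bijection $\nu \colon \F \to \N \colon X \mapsto \sum_{x \in X} 2^x$ has a Diophantine graph.
\end{lemma}

\begin{proof}
By the rule for binary addition, $\nu(U)+\nu(V)=\nu(W)$ if and only if there is a set $K \in \F$ (of positions receiving a carry) with
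$$
W=U \mathbin{\triangle} V \mathbin{\triangle} K
\qquad\text{and}\qquad
K=\bigl((U \cap V) \cup (U \cap K) \cup (V \cap K)\bigr)+1,
$$
where $\triangle$ is the symmetric difference. This is a Diophantine relation by Lemma \ref{lem:boolean}. It therefore suffices to check that $\nu(X)=n$ if and only if there exist $q>n$ and $Y \in \F$ such that
\begin{equation}\label{eq:code}
X+1 \subseteq G(1,q) \qquad\text{and}\qquad \nu(G(q,nq))+\nu(Y)=\nu(X)+\nu(Y+q).
\end{equation}

The second condition reads $\sum_{j<n} 2^{jq}-\nu(X)=(2^q-1)\nu(Y)$. So \eqref{eq:code} implies $\nu(X) \equiv n \bmod (2^q-1)$. Since $\nu(X)$ and $n$ both lie in $\llb 0,2^q-2 \rrb$, they are equal. Conversely, if $\nu(X)=n$ and $q$ is large, then $\sum_{j<n} 2^{jq}-n$ is a non-negative multiple of $2^q-1$, and a suitable $Y$ exists.
\end{proof}

\begin{lemma}\label{lem:union}
The graph of union is $\{+,\cap\}$-Diophantine.
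\end{lemma}

\begin{proof}
Consider first the conditions
\begin{equation}\label{eq:interval}
X \cap (X+1)=\{1\}, \qquad X+1 \subseteq X+\{0,2,4\}, \qquad I=X+\{0,1,2\}.
\end{equation}
By the first, $0$ and $1$ are in $X$ and are its only pair of consecutive elements. By the second, each $x \in X$ has one of $x+1$, $x-1$, $x-3$ in $X$. Hence $x-3 \in X$ for every $x \in X \setminus \{0,1\}$, and so $I=\llb 0,r \rrb$ for some $r$. Next, impose
\begin{equation}\label{eq:endpoint}
\begin{gathered}
\{0\} \subseteq Y, \qquad Y+3 \subseteq Y+\{0,2,4\}, \qquad P=(Y \cap (Y+1))+1,\\
P \subseteq I, \qquad (P+1) \cap I=\emptyset.
\end{gathered}
\end{equation}
The second condition, applied to $\max Y$, gives $\max Y-1 \in Y$. Thus $P$ is non-empty, and the last two conditions force $P=\{r\}$. Moreover, $r$ can be arbitrarily large: For $n \ge 1$, the sets $X=\{0,3,\ldots,3n\} \cup \{1\}$ and $Y=\{0,3,\ldots,3n\} \cup \{3n+1\}$ give a solution with $r=3n+2$.

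Put $Q:=P+1=\{r+1\}$ and $J:=I+Q=\llb r+1,2r+1 \rrb$, and add the equations
$$
T \cap I=\{0\}, \quad T \cap J=Q, \quad W \cap I=U, \quad W \cap J=V+Q, \quad (W+T) \cap J=Z+Q.
$$
The first four yield $(W+T) \cap J=(U \cup V)+Q$, so that $Z=U \cup V$. Conversely, if $Z=U \cup V$, then all five hold for large $r$ with $T=\{0,r+1\}$ and $W=U \cup (V+Q)$.
\end{proof}

\begin{theorem}\label{thm:DPRM}
Assume that $\Op$ contains addition and at least one set operation. Then a relation on $\F$ is $\Op$-Diophantine if and only if it is computably enumerable.
\end{theorem}

\begin{proof}
By Remark \ref{rem:easy} and Lemma \ref{lem:union}, we need only show that a c.e.\ relation $R \subseteq \F^k$ is $\{+,\cup\}$-Diophantine. Its image $R' \subseteq \N^k$ under $\nu$ is c.e., and $(X_1,\ldots,X_k) \in R$ if and only if there is $(n_1,\ldots,n_k) \in R'$ with $\nu(X_i)=n_i$ for each $i$. The conclusion follows from Lemmas \ref{lem:numbers} and \ref{lem:code}.
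\end{proof}

\subsection{Addition with an inequation}

Here we no longer have singletons or intervals at our disposal. We will instead exploit the one element that an inequation excludes from a sumset, and let it steer three walks through the unknown set.

Let $\Sigma$ be a finite alphabet, $\alpha \in \Sigma$, $\Omega \subseteq \Sigma \setminus \{\alpha\}$, and $R \subseteq \Sigma^3$. A word $w_1 \cdots w_n$ over $\Sigma$ is \evid{admissible} if $w_1=\alpha$, $w_n \in \Omega$, adjacent letters are distinct, and
$$
(w_i,w_j,w_{i+j}) \in R, \qquad \text{for all } i,j \ge 1 \text{ with } i+j \le n.
$$
The following is a finite variant of the undecidability of Presburger arithmetic with a unary predicate (cf.\ \cite{Ha}).

\begin{lemma}\label{lem:words}
It is undecidable, given $(\Sigma,\alpha,\Omega,R)$, whether an admissible word exists.
\end{lemma}

\begin{proof}
Take a deterministic Turing machine that starts, in a non-halting state, on a blank one-way infinite tape and never moves off its left end. Let $\Gamma$ consist of a separator $\#$ and the possible contents of a cell (a tape symbol, together with a state if the head is there). Write $\square$ for the blank and $\sigma$ for the initial content of the first cell. Let $f \colon \Gamma^3 \to \Gamma$ give the next content of a cell from those of its left neighbour, itself, and its right neighbour. We agree that $\#$ never changes and that a head moving onto $\#$ disappears.

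For $m \ge 3$, define a sequence $z_1,z_2,\ldots$ by
\begin{equation}\label{eq:tableau}
z_1 \cdots z_{m+1}=\#\,\sigma\,\square^{m-2}\,\#, \qquad z_{j+m+1}=f(z_j,z_{j+1},z_{j+2}) \quad (j \ge 1).
\end{equation}
It lists the successive configurations on the first $m-1$ cells for as long as the head stays there, and contains no head afterwards. So the machine halts if and only if, for some $m$, a halting state occurs in this sequence.

Let $\Sigma$ consist of $\alpha:=(\#,\sigma,\square;0,1)$ and all tuples $(x,y,z;c,p) \in \Gamma^3 \times \{1,2,3\} \times \Z/2\Z$ such that $y=\square$ if $c=1$, and $y=\#$ if $c=2$. We call $y$ the \emph{centre} and $c$ the \emph{flag} of the letter. Let $\Omega$ be the set of letters whose centre carries a halting state. Given letters $a$, $b=(x,y,z;c,p)$, and $b'=(x',y',z';c',p')$, put $(a,b,b')$ in $R$ if both of the following hold:
\begin{enumerate}[label=\textup{(\roman*)}]
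\item If $a=\alpha$, then $(x',y')=(y,z)$, $p' \ne p$, and $(c,c') \in \{(0,1),(1,1),(1,2),(2,3),(3,3)\}$.
\item If $a$ has flag $2$, then $y'=f(x,y,z)$.
\end{enumerate}
If a halting state occurs at $z_{n+1}$ in \eqref{eq:tableau}, then the letters $w_j:=(z_j,z_{j+1},z_{j+2};c_j,j \bmod 2)$ with $j \le n$ form an admissible word, where $c_j$ is $0$, $1$, $2$, or $3$ according as $j=1$, $1<j<m$, $j=m$, or $j>m$.

Conversely, the last letter of an admissible word has flag $3$. By (i), the flags then follow the pattern just described for some $m \ge 3$, and consecutive letters overlap correctly. By (ii), the symbol $\#$ followed by the centres of the letters is a prefix of the sequence \eqref{eq:tableau}. Hence the machine halts.
\end{proof}

Given $\Delta \subseteq \Z$, we say that $X \subseteq \Z$ is \evid{$\Delta$-extendable} if $(x+\Delta) \cap X \ne \emptyset$ for every $x \in X$. This property is preserved by translations and unions.

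\begin{lemma}\label{lem:walks}
From $(\Sigma,\alpha,\Omega,R)$ one can compute finite sets $\Delta,\Phi \subseteq \Z$, each containing a positive integer, for which the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is an admissible word.
\item There are finite $\Delta$-extendable sets $X_1,X_2,X_3 \subseteq \Z$, each containing $0$, such that $X_1+X_2+X_3$ is disjoint from $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the free abelian group with basis consisting of $\tau$ and the symbols $e_{k,a}$ with $k \in \{1,2,3\}$ and $a \in \Sigma$. We endow $\Lambda$ with the $\ell^1$-norm, and set $\varepsilon_1=\varepsilon_2:=1$ and $\varepsilon_3:=-1$. A \emph{step} is an element of one of the following three kinds:
$$
\begin{array}{lll}
\text{initial:} & \varepsilon_k\tau+e_{k,\alpha}; & \\
\text{forward:} & \varepsilon_k\tau+e_{k,b}-e_{k,a}, & \text{with } a \ne b;\\
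\text{backward:} & -\varepsilon_k\tau+e_{k,b}-e_{k,a}, & \text{with } a \ne b \text{ and } a \in \Omega.
\end{array}
$$
An element of $\Lambda$ is \emph{regular} if it has the form $t\tau+\sum_{k \in K} e_{k,a_k}$ with $t \in \Z$ and $K \subseteq \{1,2,3\}$. It is \emph{good} if it is regular and is neither of the following:
$$
e_{k,a}+e_{3,b} \ \text{ with } k \in \{1,2\} \text{ and } a \ne b; \qquad
e_{1,a}+e_{2,b}+e_{3,c} \ \text{ with } (a,b,c) \notin R.
$$
Let $\pi \colon \Lambda \to \Z$ be a homomorphism sending the $e_{k,a}$ bijectively to $1,10,\ldots,10^{r-1}$ and $\tau$ to $10^r$, where $r:=3|\Sigma|$. We take $\Delta$ to be the image of the set of steps, and $\Phi$ the image of the set of elements of norm at most $7$ that are not good. Both contain positive integers, namely $\pi(\tau+e_{1,\alpha})$ and $\pi(2e_{1,\alpha})$, respectively.

Note that $\pi(g) \notin \Phi$ whenever $g$ is good. Indeed, if $\pi(g)=\pi(g')$ and $g'$ has norm at most $7$, then all $e$-coordinates of $g-g'$ have absolute value at most $8$. Reducing modulo successive powers of $10$ shows that they vanish, whence $g=g'$.

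\smallskip
(a) $\Rightarrow$ (b). Let $w_1 \cdots w_n$ be admissible, so that $n \ge 2$, and put
\begin{equation}\label{eq:walk}
p_k(0)=0, \qquad p_k(i)=i\varepsilon_k\tau+e_{k,w_i} \quad (1 \le i \le n).
\end{equation}
The set $X_k:=\{\pi(p_k(i)) \colon 0 \le i \le n\}$ is $\Delta$-extendable, because $p_k(i+1)-p_k(i)$ is a step for $i<n$, and $p_k(n-1)-p_k(n)$ is a backward step. Each sum $p_1(i)+p_2(j)+p_3(l)$ is regular, and its $\tau$-coordinate is zero only if $l=i+j$. So each such sum is good, and (b) follows.

\smallskip
(b) $\Rightarrow$ (a). For each $k$, we can choose an infinite sequence $p_k(0)=0,p_k(1),\ldots$ in $\Lambda$ whose consecutive differences are steps and whose image under $\pi$ lies in $X_k$. By hypothesis,
\begin{equation}\label{eq:test}
\text{every sum } p_1(i)+p_2(j)+p_3(l) \text{ of norm at most } 7 \text{ is good.}
\end{equation}
In particular, each $p_k(1)$ is regular, and hence an initial step. These three steps are distinct, as their pairwise sums are regular. After renumbering, we thus have \eqref{eq:walk} with $n=1$ and $w_1=\alpha$.

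Suppose that \eqref{eq:walk} holds, for all $k$, with a word $w_1 \cdots w_n$ whose adjacent letters are distinct, and that $w_n \notin \Omega$. Fix $k$, choose $l$ with $\varepsilon_l=-\varepsilon_k$, and let $h$ be the remaining index. Write $\delta:=p_k(n+1)-p_k(n)$. The elements
$$
\delta+p_k(n)+p_l(n)+p_h(1) \qquad\text{and}\qquad \delta+p_k(n)+p_l(n-1)
$$
have norm at most $7$, so they are regular by \eqref{eq:test}. The first shows that $\delta$ is not initial. Thus some basis element $e$ other than $\tau$ has coefficient $-1$ in $\delta$, and $e$ must occur both in $p_k(n)+p_l(n)+p_h(1)$ and in $p_k(n)+p_l(n-1)$. Since either $n=1$ or $w_{n-1} \ne w_n$, the only possibility is $e=e_{k,w_n}$. As $w_n \notin \Omega$, the step $\delta$ is forward, that is,
$$
p_k(n+1)=(n+1)\varepsilon_k\tau+e_{k,b_k} \qquad \text{for some } b_k \ne w_n.
$$
Applying \eqref{eq:test} to $p_k(n+1)+p_3(n+1)$ for $k=1,2$ gives $b_1=b_2=b_3$. So \eqref{eq:walk} extends to $n+1$.

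This cannot go on forever, because $X_1$ is finite and $\pi(p_1(n)) \ge n$. We therefore reach a word with $w_n \in \Omega$. It is admissible, by \eqref{eq:test} applied to $p_1(i)+p_2(j)+p_3(i+j)$.
\end{proof}

\begin{theorem}\label{thm:inequation}
It is undecidable, given $A,B,C,D \in \mathcal P_{\fin,0}(\N)$, whether there exists $X \in \mathcal P_{\fin,0}(\N)$, or equivalently $X \in \F$, such that
\begin{equation}\label{eq:main}
X+A=X+B \qquad\text{and}\qquad 3X+C \ne 3X+D.
\end{equation}
\end{theorem}

\begin{proof}
The conditions are invariant under translations of $X$ and fail for $X=\emptyset$, so we may let $X$ range over the finite subsets of $\Z$. With $\Delta$ and $\Phi$ as in Lemma \ref{lem:walks}, define
$$
A:=\max\Delta-\Delta, \quad B:=A \cup \{\max\Delta\}, \quad C:=\max\Phi-\Phi, \quad D:=C \cup \{\max\Phi\}.
$$
The equation in \eqref{eq:main} then says that $X$ is $\Delta$-extendable, and the inequation that $s+\Phi$ is disjoint from $3X$ for some $s \in 3X$. By Lemma \ref{lem:words}, it is enough to see that such an $X$ exists if and only if condition (b) of Lemma \ref{lem:walks} holds.

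Given $X$ and $s=x_1+x_2+x_3$ with $x_k \in X$, the sets $X_k:=X-x_k$ satisfy (b). Conversely, given $X_1,X_2,X_3$ as in (b) and a large integer $L$, put
$$
X:=\bigcup_{k=1}^3 (X_k+4^kL) \qquad\text{and}\qquad s:=(4+4^2+4^3)L \in 3X.
$$
Then $X$ is $\Delta$-extendable, and $3X$ is the union of the sets $X_i+X_j+X_l+(4^i+4^j+4^l)L$. Unless $\{i,j,l\}=\{1,2,3\}$, the number $(4^i+4^j+4^l)L$ differs from $s$ by at least $L$, and the corresponding set misses $s+\Phi$. In the remaining case it misses $s+\Phi$ by (b).
\end{proof}

\begin{remark}
With $2X$ in place of $3X$, the problem is decidable. In fact, there are $X$ and $p$ with $X+A=X+B$ and $p \in (2X+C) \setminus (2X+D)$ if and only if there are finite $U,V \subseteq \Z$ with
$$
U+A=U+B, \quad V-A=V-B, \quad (U+C) \cap V \ne \emptyset, \quad (U+D) \cap V=\emptyset.
$$
(In one direction take $U=X$ and $V=p-X$; in the other take $p$ large and $X=U \cup (p-V)$, up to translation.) After a common translation of $U$ and $V$, this is a sentence of the weak monadic second-order theory of one successor, which is decidable \cite{Bu}. The case with $C$ and $D$ interchanged is symmetric.
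\end{remark}

\subsection{One operation}

We treat addition and multiplication together by working in the monoid $\mathcal P_\fin(\N^d)$ of non-empty finite subsets of $\N^d$. For $d=1$, the next lemma follows from the identity $(k+1)A=kA+\{0,\max A\}$, valid for $A \in \mathcal P_{\fin,0}(\N)$ and large $k$, of Tringali and Yan \cite[Lemma 2.2]{TY}. The general case is also well known in substance (cf.\ \cite{Kh}).

\begin{lemma}\label{lem:absorb}
If $X,Y \in \mathcal P_\fin(\N^d)$ have the same convex hull and $A:=X \cup Y$, then $X+kA=Y+kA$ for all large $k$.
\end{lemma}

\begin{proof}
The vertex set $V$ of $\conv A$ is contained in $X \cap Y$. Each $a \in A$ is a rational convex combination of $V$, so there is $q \ge 1$ such that $qa \in qV$ for all $a \in A$. If $k \ge q|A|$, then any sum of $k+1$ elements of $A$ has a term repeated $q$ times, and these terms can be traded for $q$ vertices. Hence $(k+1)A=V+kA$, and both $X+kA$ and $Y+kA$ equal this set.
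\end{proof}

\begin{lemma}\label{lem:upper}
The problems $\CSP(\{+\})$ and $\CSP(\{\cdot\})$ are in $\NEXP$.
\end{lemma}

\begin{proof}
Below, ``exponential'' means bounded by $2^{N^{O(1)}}$, where $N$ is the length of the input.

For addition, we guess which unknowns are empty. We reject if some equation has exactly one empty side, and delete those with two. What is left is a system over $\mathcal P_\fin(\N)$. For multiplication, we first guess for each unknown whether it contains $0$ and whether it contains a positive integer. This determines which sides contain $0$, and we check that the two sides of each equation agree in this respect. Since $X \mapsto X \setminus \{0\}$ is multiplicative, we are reduced as before to non-empty sets of positive integers. Erasing all prime factors that divide no element of a constant is a homomorphism fixing the constants. So, after factoring, we obtain a system over $\mathcal P_\fin(\N^d)$ with $d \le N$.

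In both cases, the system can be written as
\begin{equation}\label{eq:system}
A_j+\sum_{i=1}^n a_{ji}X_i=B_j+\sum_{i=1}^n b_{ji}X_i \qquad (1 \le j \le r),
\end{equation}
with $a_{ji},b_{ji} \in \llb 0,N \rrb$. Splitting off the coordinatewise minimum gives $\mathcal P_\fin(\N^d) \cong \N^d \times \mathcal M$, where $\mathcal M$ is the monoid of sets whose coordinatewise minimum is zero. Over $\N^d$ we get an integer linear program. It thus remains to solve \eqref{eq:system} over $\mathcal M$.

Let $M$ be the matrix $(a_{ji}-b_{ji})$. Call $X_i$ \emph{free} if $\ell_i>0$ for some $\ell \in \N^n$ with $M\ell=0$. The free unknowns can be found by linear programming, and we may fix one $\ell$ that works for all of them. An equation is \emph{free} if it involves a free unknown, in which case
\begin{equation}\label{eq:free}
\sum_i a_{ji}\ell_i=\sum_i b_{ji}\ell_i>0.
\end{equation}

For $X \in \mathcal M$, let $\omega(X)$ be the sum of the maxima of the $d$ coordinates on $X$. Since $\omega$ is additive, a solution gives a point $(\omega(X_i))_i$ of the polyhedron $\{x \ge 0 \colon Mx=c\}$, where $c_j:=\omega(B_j)-\omega(A_j)$. This polyhedron is the sum of the convex hull of its vertices and the rational cone $\{x \ge 0 \colon Mx=0\}$. The vertices have exponentially bounded coordinates by Cramer's rule, and the cone vanishes at the non-free indices. So the non-free unknowns lie in a box with exponentially many points. We guess their values and check the non-free equations.

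Let $\mathcal G$ be the group of differences of the cancellative monoid $\{\conv X \colon X \in \mathcal M\}$ under Minkowski addition. We claim that our guess extends to a solution if and only if the free equations, with all known sets replaced by their convex hulls, can be solved in $\mathcal G$. Necessity is clear. For sufficiency, let $\xi_i=\conv U_i-\conv V_i$ be a solution in $\mathcal G$, and let $V$ be the sum of the $V_i$. Adding $\ell_i \conv V$ to each $\xi_i$ gives another solution, now of the form $\xi_i=\conv X_i$ with $X_i \in \mathcal M$. For these $X_i$, the two sides of each free equation have the same convex hull. By Lemma \ref{lem:absorb}, they become equal upon adding a suitable $Z \in \mathcal M$, and by summing we can use the same $Z$ for all equations. In view of \eqref{eq:free}, the sets $X_i+\ell_iZ$ solve the free equations. The claim is proved.

Finally, the Smith normal form, which is computable in polynomial time, turns solvability in $\mathcal G$ into at most $r$ conditions $P-Q \in k\mathcal G$. Here $k \in \N$ is exponentially bounded, and $P$ and $Q$ are combinations of the known polytopes with exponentially bounded coefficients in $\N$. For $k=0$, the condition is $P=Q$. For $k \ge 1$, it holds if and only if all vertices of $P+(k-1)Q$ have coordinates divisible by $k$. Indeed, if they do, then $P+(k-1)Q=kS$ for a lattice polytope $S$, and $P-Q=k(S-Q)$. Conversely, $P-Q=k(S-S')$ gives $P+(k-1)Q+kS'=k(S+Q)$, so that each vertex of $P+(k-1)Q$ is the difference of a vertex of $k(S+Q)$ and a vertex of $kS'$. The polytopes to be tested lie in a box with exponentially many lattice points, so their vertices can be computed in exponential time by forming sumsets and using linear programming.
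\end{proof}

For the lower bound, we need to exclude a point from a sumset by equations alone. We write $e_1,e_2,\ldots$ for the standard basis vectors and $Ie:=\{xe \colon x \in I\}$ for $I \subseteq \N$. A \evid{box} is a set $\Pi=\prod_{i=1}^d \llb 0,m_i \rrb$ with all $m_i \ge 1$. It is the sum of the $d$ sets $\llb 0,m_i \rrb e_i$.

\begin{lemma}\label{lem:puncture}
Let $\Pi=\prod_{i=1}^d \llb 0,m_i \rrb$ be a box, $w \in \Pi$, and $2d+2 \le h \le L-2d-2$. Then $(\Pi \times \llb 0,L \rrb) \setminus \{(w,h)\}$ is a sum of $d+1$ explicit sets, each containing $0$ and having at most $\max\{L,3\max_i m_i+3\}$ elements.
\end{lemma}

\begin{proof}
For $1 \le i \le d$, let
$$
C_i:=\{xe_i+ze_{d+1} \colon 0 \le x \le m_i,\ 0 \le z \le 2,\ (x,z) \ne (w_i,1)\}.
$$
The fibre of $C_1+\cdots+C_d$ over $x \in \Pi$ is $E:=\{0,2,\ldots,2d\}$ if $x=w$, and $\llb 0,2d \rrb$ otherwise. Put $C:=\llb 0,L-2d \rrb \setminus (h-E)$, and note that $C$ contains $0$, $1$, $L-2d-1$, and $L-2d$.

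Clearly, $h \notin C+E$. If $0 \le y<h$ and $e$ is the largest element of $E$ not exceeding $y$, then $y-e \in \{0,1\}$ or $y-e<h-2d$, so $y \in C+E$. If $h<y \le L$ and $e$ is the least element of $E$ with $y-e \le L-2d$, then $e=0$ or $y-e \ge L-2d-1$, and again $y \in C+E$. Thus $C+E=\llb 0,L \rrb \setminus \{h\}$. Since $h-1 \in C$, we also have $C+\llb 0,2d \rrb=\llb 0,L \rrb$. So we can take $Ce_{d+1}$ as the last summand.
\end{proof}

\begin{lemma}\label{lem:hole}
Let $\Pi$ be a box with top vertex $m$, let $w \in \Pi$ be a non-vertex, and let $W \subseteq \Pi$ contain all the vertices of $\Pi$. Then $w \notin W$ if and only if there is a finite set $K \subseteq \N^d$ such that
\begin{equation}\label{eq:hole}
K+\Pi=4\Pi \qquad\text{and}\qquad K+(\Pi \setminus \{w\})=K+W=(4\Pi) \setminus \{2m\}.
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{eq:hole} holds, then $2m$ lies in $K+\Pi$ and not in $K+(\Pi \setminus \{w\})$. This forces $2m-w \in K$, and hence $w \notin W$.

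For the converse, let $K_0:=(3\Pi) \setminus (m+\Pi)$ and $K:=K_0 \cup \{2m-w\}$. Every $y \in 4\Pi$ other than $2m$ is the sum of an element of $K_0$ and a vertex $v$ of $\Pi$: If $y_i \ne 2m_i$, we can choose $v_i \in \{0,m_i\}$ so that $y_i-v_i \in \llb 0,3m_i \rrb \setminus \llb m_i,2m_i \rrb$; and if $y_i=2m_i$, we take $v_i=0$. Now let $T \subseteq \Pi$ contain all the vertices. Then $(4\Pi) \setminus \{2m\} \subseteq K+T \subseteq 4\Pi$. Since $2m-\Pi=m+\Pi$, we have $2m \in K+T$ if and only if $w \in T$. Taking $T=\Pi$, $\Pi \setminus \{w\}$, and $W$ gives \eqref{eq:hole}.
\end{proof}

\begin{theorem}\label{thm:NEXP}
The problems $\CSP(\{+\})$ and $\CSP(\{\cdot\})$ are $\NEXP$-complete.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:upper}, only hardness is left. Take an instance $(n,t,H,V)$ of the problem in Theorem \ref{thm:tiling}, and identify $\llb 0,2^n-1 \rrb^2$ with $Q:=\{0,1\}^{2n}$ through binary expansions, least significant digits first. For $1 \le j \le n$, call $e_j-\sum_{i<j} e_i$ a \emph{horizontal} vector and $e_{n+j}-\sum_{i<j} e_{n+i}$ a \emph{vertical} vector. Then $u' \in Q$ is the right (resp., upper) neighbour of $u \in Q$ if and only if $u'-u$ is horizontal (resp., vertical).

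Put $d:=2n+2$, $f:=e_{d-1}$, and $g:=e_d$, and consider the equations
\begin{equation}\label{eq:cover}
X+\llb 0,t-1 \rrb f=Q+\llb 0,2t \rrb f, \qquad Y+\llb 0,t-1 \rrb g=Q+\llb 0,2t \rrb g.
\end{equation}
They say precisely that $X=\bigcup_{u \in Q}(u+X_uf)$ and $Y=\bigcup_{u \in Q}(u+Y_ug)$, where each $X_u$ and each $Y_u$ consists of $0$, $t+1$, and a non-empty subset of $\llb 1,t \rrb$. In particular, $X+Y$ lies in the box $\Pi_0:=\llb 0,2 \rrb^{2n} \times \llb 0,t+1 \rrb^2$ and contains its vertices.

Write $\mathbf 1$ for the top vertex of $Q$. For $a,b \in \llb 1,t \rrb$, we have $(\mathbf 1+v,a,b) \in X+Y$ if and only if there is $u \in Q$ with $u+v \in Q$, $a \in X_{u+v}$, and $b \in Y_{\mathbf 1-u}$. Let $S \subseteq \Pi_0$ consist of the following points, where $a,b \in \llb 1,t \rrb$:
\begin{itemize}
\item $(\mathbf 1,a,b)$ with $a \ne b$;
\item $(\mathbf 1+v,a,b)$ with $v$ horizontal and $(b,a) \notin H$, or $v$ vertical and $(b,a) \notin V$;
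\item $(0,a,0)$ with $a \ne 1$.
\end{itemize}
The sum $X+Y$ avoids the points of the first kind if and only if $X_u=Y_{\mathbf 1-u}=\{0,\theta(u),t+1\}$ for a map $\theta \colon Q \to \llb 1,t \rrb$. It then avoids the others if and only if $\theta$ is a tiling as in Theorem \ref{thm:tiling}.

Set $h:=2d+2$ and $\Pi:=\Pi_0 \times \llb 0,2h \rrb$. For each $s \in S$, add to \eqref{eq:cover} a copy of \eqref{eq:hole} with a new unknown $K_s$, taking $w=(s,h)$ and $W=X+Y+\llb 0,2h \rrb e_{d+1}$. By Lemma \ref{lem:hole}, the resulting system is solvable over $\mathcal P_\fin(\N^{d+1})$ if and only if a tiling exists. The set $Q$, the boxes, and (by Lemma \ref{lem:puncture}) the punctured boxes in it are sums of polynomially many sets of polynomial size, all containing $0$. So the system can be written down in polynomial time.

It remains to pass to $\F$. For addition, let $\phi(x):=\sum_i x_i\beta^{i-1}$, where $\beta$ is the least integer larger than all coordinates of the points of $13\Pi$. For multiplication, let $\phi(x):=\prod_i p_i^{x_i}$, where $p_i$ is the $i$th prime. In either case, $\phi$ is a homomorphism on $\N^{d+1}$ that is injective on $13\Pi$, and the images of our constants have polynomial length. Apply $\phi$ to the constants. Solutions of the old system give solutions of the new one. Conversely, by \eqref{eq:cover} and the first equation in \eqref{eq:hole}, each unknown in a solution of the new system is a non-empty subset of $\phi(4\Pi)$, and so lifts to a subset of $4\Pi$. For these lifts, both sides of every equation lie in $13\Pi$ and have the same image under $\phi$. Hence they are equal.
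\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $\Op \subseteq \{+,\cdot,\cup,\cap,\setminus\}$ contain an arithmetic operation. Then $\CSP(\Op)$ is $\NEXP$-complete if $|\Op|=1$, and is complete for the c.e.\ sets otherwise.
\end{corollary}

\begin{proof}
The first part is Theorem \ref{thm:NEXP}. For the second, Remark \ref{rem:easy} leaves us to prove hardness in five cases. For $\{+,\cup\}$ and $\{+,\cap\}$, apply Theorem \ref{thm:DPRM} to the halting set. For $\{+,\cdot\}$, the equations $X+X=\{2\} \cdot X$ and $\{0\} \cdot X=\{0\}$ define the singletons, and Theorem \ref{thm:classical} applies.

The map $X \mapsto 2^X:=\{2^x \colon x \in X\}$ is injective, preserves union and intersection, and turns sums into products. Use it to translate a $\{+,\cup\}$-system into a $\{\cdot,\cup\}$-system. This does not affect solvability, because the map sending $X$ to the set of $2$-adic valuations of its non-zero elements is a homomorphism $(\F,\cdot,\cup) \to (\F,+,\cup)$ and a left inverse of the previous one.

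Lastly, translate a $\{+,\cap\}$-system in the same way. Add a new unknown $X$ subject to
$$
X \cap (\{2\} \cdot X)=\{2\} \qquad\text{and}\qquad \{2\} \cdot X \subseteq X \cdot \{1,4,16\},
$$
and require that every old unknown be contained in $X \cdot \{1,2,4\}$. As with \eqref{eq:interval}, we find that $0 \notin X$ and $x/8 \in X$ for each $x \in X \setminus \{1,2\}$. So all unknowns consist of powers of $2$. On the other hand, $X=\{2\} \cup \{1,8,\ldots,8^n\}$ satisfies both conditions, and then $X \cdot \{1,2,4\}$ contains all powers of $2$ up to $8^n$. The new system is thus solvable if and only if the old one is.
\end{proof}

\end{document}
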